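# A short completeness proof for first-order consequences in inclusion logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that her natural deduction system for inclusion logic derives exactly the first-order consequences of any set of formulas. We give a short proof of this theorem. A single induction on formulas shows that, in a sufficiently saturated model, the assignments satisfying the first-order formulas derivable from $\Gamma$ form a team satisfying $\Gamma$. The proof needs no normal forms, game expressions or approximations, and it uses only one of the system's nine rules for inclusion atoms.

## 1 Introduction

This paper gives a short proof of Yang's completeness theorem for inclusion logic [17]. *Inclusion logic* ($\mathsf{Inc}$), due to Galliani [5], is a relative of Väänänen's dependence logic [15]. Its formulas are interpreted over *teams*, that is, sets of assignments, following Hodges [10]. It adds to first-order logic the atoms $\mathsf x\subseteq\mathsf y$, which say that each value of $\mathsf x$ in the team is also a value of $\mathsf y$. Galliani and Hella [6] showed that it is as expressive as positive greatest fixed-point logic.

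Validity in $\mathsf{Inc}$ has no effective axiomatization [17]. Yang nevertheless found a natural deduction system such that

$$\Gamma\models\alpha\iff\Gamma\vdash\alpha \tag{1}$$

for every set $\Gamma$ of $\mathsf{Inc}$-formulas and every first-order formula $\alpha$, with free variables allowed in both.

Her proof, the only earlier one known to us, adapts a method that Kontinen and Väänänen [12] used for dependence logic and Hannula [8] for independence logic. Compactness of $\mathsf{Inc}$ and the weak negation of [16] reduce the problem to a single sentence. This sentence is brought into a normal form, both semantically and within the calculus. The normal form is unfolded into an infinitary game expression, and each finite approximation of that expression is shown to be derivable. Over a countable recursively saturated model [1], the approximations then imply the game expression, which in turn implies the sentence.

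We replace these steps by a truth lemma in the style of Henkin. Let $X_\Gamma$ be the team of *all* assignments that satisfy every first-order formula derivable from $\Gamma$. We show by induction on $\phi$ that, in a sufficiently saturated model, $X_\Gamma$ satisfies $\phi$ whenever $\Gamma\vdash\phi$. The teams needed to interpret a disjunction or a quantifier are again of the form $X_\Theta$, so the induction goes through directly. Beyond basic properties of team semantics, we rely only on first-order completeness and compactness and on elementary chains. We prove (1) for Yang's own system, with no bound on the size of $\Gamma$ or of the signature. The argument also shows that a much smaller system is complete.

Several ingredients have precedents. The team $X_\Gamma$ turns out to be the largest team satisfying $\Gamma$. Largest teams underlie the fixed-point translation in [6] and were studied by Grädel [7] and by Hannula and Hella [9]. The formula we use for inclusion atoms is essentially the one in that translation. The use of saturation to pass from finitely many first-order conditions to infinitely many is classical. It occurs in Keisler's work on game formulas [11], in [12, 17], and in the proof that modal equivalence is a bisimulation between saturated models [2]. Our contribution is to describe the largest teams by derivability and to run the induction on that description.

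Section 2 collects the facts we need about teams and saturation. Section 3 states Yang's system and verifies its soundness. Section 4 contains the completeness proof, and Section 5 draws some consequences.

## 2 Preliminaries

Fix a signature with equality and an infinite set $\mathsf{Var}$ of variables. The letters $\alpha,\beta,\gamma,\delta$ denote first-order formulas, built with $\bot,\neg,\wedge,\vee,\exists,\forall$, and $\Delta$ denotes a set of such formulas. The letters $\mathsf x,\mathsf y,\dots$ denote finite sequences of variables. The formulas of $\mathsf{Inc}$ are given by

$$\phi::=\alpha\mid \mathsf x\subseteq\mathsf y\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x\phi\mid\forall x\phi,$$

where $\mathsf x$ and $\mathsf y$ have equal length. A sequence may repeat variables unless it is quantified or substituted for. The notation $\phi(t/x)$ presupposes that $t$ is free for $x$ and that the result is a formula.

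As in [17], models have at least two elements. A *team* of $M$ is a set of assignments into $M$ with a common domain. For a team $X$ and a function $F:X\to\wp(M)\setminus\{\emptyset\}$, put

$$X[\mathsf x]=\{s(\mathsf x)\mid s\in X\},\qquad X(F/x)=\{s(a/x)\mid s\in X,\ a\in F(s)\}.$$

We write $X(M/x)$ when $F$ is constantly $M$, and $X(t/x)$ when $F(s)$ contains just the value of the term $t$ under $s$.

**Definition 2.1.** Satisfaction is defined by the following clauses.

- $M\models_X\alpha$ iff $M\models_s\alpha$ in Tarski's sense for every $s\in X$.
- $M\models_X\mathsf x\subseteq\mathsf y$ iff $X[\mathsf x]\subseteq X[\mathsf y]$.
- $M\models_X\phi\wedge\psi$ iff $M\models_X\phi$ and $M\models_X\psi$.
- $M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y,Z$ with $M\models_Y\phi$ and $M\models_Z\psi$.
- $M\models_X\exists x\phi$ iff $M\models_{X(F/x)}\phi$ for some $F:X\to\wp(M)\setminus\{\emptyset\}$.
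- $M\models_X\forall x\phi$ iff $M\models_{X(M/x)}\phi$.

We write $\Gamma\models\phi$ if, in every model, every team satisfying all members of $\Gamma$ satisfies $\phi$.

On first-order formulas the first clause agrees with the others, a property known as *flatness*. The following facts are also standard inductions; see [5], and [14, Section 2] for substitution.

**Lemma 2.2.**

- *(Locality) Teams with the same restriction to the free variables of $\phi$ agree on $\phi$.*
- *(Union closure) Any union of teams satisfying $\phi$ satisfies $\phi$. In particular, the empty team does.*
- *(Substitution) $M\models_X\phi(t/x)$ iff $M\models_{X(t/x)}\phi$.*

By locality, we may assume from now on that **all assignments have domain $\mathsf{Var}$**.

Call $Y$ an *$\mathsf x$-variant* of $X$ if $Y(M/\mathsf x)=X(M/\mathsf x)$, that is, if the two teams have the same restriction to the variables outside $\mathsf x$. Then

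$$M\models_X\exists\mathsf x\phi\iff\text{some $\mathsf x$-variant of $X$ satisfies }\phi. \tag{2}$$

Indeed, each $X(F/x)$ is an $x$-variant of $X$, and each $x$-variant $Y$ equals $X(F/x)$ for $F(s)=\{a\mid s(a/x)\in Y\}$. Longer blocks follow by induction, since an $x\mathsf y$-variant $Y$ of $X$ is a $\mathsf y$-variant of the $x$-variant $X(M/x)\cap Y(M/\mathsf y)$.

Let $\kappa=|\mathsf{Var}|$. We call $M$ *sufficiently saturated* if every set of first-order formulas that uses at most $\kappa$ parameters from $M$ and is finitely satisfiable in $M$ is satisfied in $M$ by a single assignment. The existence of such models is a textbook fact [3, Section 5.1], and we recall the argument.

**Lemma 2.3.** *Every model has a sufficiently saturated elementary extension.*

*Proof.* Given a model $N$, consider all sets of formulas with parameters in $N$ that are finitely satisfiable in $N$. Replace their free variables by new constants, using different constants for different sets, and add the elementary diagram of $N$. Compactness yields $N'\succeq N$ in which each of these sets is satisfied.

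Iterate this step $\kappa^+$ times, taking unions at limits, and let $M$ be the union of the chain. Any $\kappa$ parameters lie in some stage $N\preceq M$. A set over these parameters that is finitely satisfiable in $M$ is finitely satisfiable in $N$. It is therefore satisfied in $N'$, and so in $M$. ∎

For a fixed model $M$, let $\|\Delta\|$ be the team of all assignments that satisfy every member of $\Delta$, and write $\|\delta\|$ for $\|\{\delta\}\|$. For $Q\in\{\exists,\forall\}$, put $Qx\Delta=\{Qx\delta\mid\delta\in\Delta\}$. Saturation is used only through the next lemma, which says that projections commute with intersections.

**Lemma 2.4.** *Let $M$ be sufficiently saturated, and let $\Delta$ be nonempty and closed under conjunction. Then*

(i) $\|\Delta\|[\mathsf y]=\bigcap_{\delta\in\Delta}\|\delta\|[\mathsf y]$;

(ii) $\|\Delta\|(M/x)=\|\exists x\Delta\|$.

*Proof.* Both inclusions from left to right are immediate. If $\mathsf a$ belongs to the right side of (i), then $\Delta\cup\{\mathsf y=\mathsf a\}$ is finitely satisfiable in $M$. If $s$ belongs to the right side of (ii), then so is $\Delta\cup\{v=s(v)\mid v\in\mathsf{Var}\setminus\{x\}\}$. In each case, an assignment satisfying the whole set witnesses membership in the left side. ∎

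## 3 A system of natural deduction for $\mathsf{Inc}$

We now state the system of [17], check its soundness, and record two basic properties of derivability.

**Definition 3.1.** The system consists of the rules in Tables 1 and 2. We write $\Gamma\vdash\phi$ if $\phi$ has a derivation whose undischarged assumptions belong to $\Gamma$.

In the tables, $\Rightarrow$ separates the premises from the conclusion, and $\Leftrightarrow$ marks a rule that may be used in both directions. The expression $[\phi]\cdots\chi$ is a subderivation of $\chi$ whose assumption $\phi$ is discharged by the rule. The other undischarged assumptions of that subderivation are its *side assumptions*.

**Table 1.** The core rules.

| Name | Rule | Condition |
|---|---|---|
| ${=}\mathsf I$ | $\Rightarrow t=t$ | |
| ${=}\mathsf{Sub}$ | $t=t',\ \phi(t/x)\Rightarrow\phi(t'/x)$ | |
| $\neg\mathsf I$ | $[\alpha]\cdots\bot\Rightarrow\neg\alpha$ | side assumptions first-order |
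| $\neg\mathsf E$ | $\alpha,\ \neg\alpha\Rightarrow\phi$ | |
| $\mathsf{RAA}$ | $[\neg\alpha]\cdots\bot\Rightarrow\alpha$ | side assumptions first-order |
| $\wedge\mathsf I$ | $\phi_0,\ \phi_1\Rightarrow\phi_0\wedge\phi_1$ | |
| $\wedge\mathsf E$ | $\phi_0\wedge\phi_1\Rightarrow\phi_i$ | |
| $\vee\mathsf I$ | $\phi_i\Rightarrow\phi_0\vee\phi_1$ | |
| $\vee\mathsf E$ | $\phi_0\vee\phi_1,\ [\phi_0]\cdots\chi,\ [\phi_1]\cdots\chi\Rightarrow\chi$ | side assumptions first-order |
| $\exists\mathsf I$ | $\phi(t/x)\Rightarrow\exists x\phi$ | |
| $\exists\mathsf E$ | $\exists x\phi,\ [\phi]\cdots\psi\Rightarrow\psi$ | $x$ not free in $\psi$ or the side assumptions |
| $\forall\mathsf I$ | $\phi\Rightarrow\forall x\phi$ | $x$ not free in the undischarged assumptions |
| $\forall\mathsf E$ | $\forall x\alpha\Rightarrow\alpha(t/x)$ | |
| $\forall\mathsf{Sub}$ | $\forall x\phi,\ [\phi(y/x)]\cdots\psi\Rightarrow\forall y\psi$ | $y$ not free in $\forall x\phi$ or the side assumptions |
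| ${\subseteq}\mathsf{Cmp}$ | $\mathsf x\subseteq\mathsf y,\ \alpha(\mathsf y/\mathsf z)\Rightarrow\alpha(\mathsf x/\mathsf z)$ | free variables of $\alpha$ among $\mathsf z$ |

**Table 2.** The remaining rules.

| Name | Rule | Condition |
|---|---|---|
| $\forall\mathsf E_0$ | $\forall x\phi\Rightarrow\phi$ | $x$ not free in $\phi$ |
| $\forall\mathsf{Exc}$ | $\forall x\forall y\phi\Rightarrow\forall y\forall x\phi$ | |
| $\forall_\wedge\mathsf{Ext}$ | $\forall x\phi,\ \forall x\psi\Rightarrow\forall x(\phi\wedge\psi)$ | |
| $\forall_\vee\mathsf{Ext}$ | $\forall x\phi\vee\psi\Leftrightarrow\exists y\exists z\forall x((\phi\wedge y=z)\vee(\psi\wedge y\ne z))$ | $x$ not free in $\psi$; $y,z$ fresh |
| ${\subseteq}\mathsf{Exc}$ | $\mathsf{xyz}\subseteq\mathsf{uvw}\Rightarrow\mathsf{yxz}\subseteq\mathsf{vuw}$ | corresponding blocks of equal length |
| ${\subseteq}\mathsf{Ctr}$ | $\mathsf{xy}\subseteq\mathsf{uv}\Rightarrow\mathsf x\subseteq\mathsf u$ | |
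| ${\subseteq}\mathsf{Trs}$ | $\mathsf x\subseteq\mathsf y,\ \mathsf y\subseteq\mathsf z\Rightarrow\mathsf x\subseteq\mathsf z$ | |
| ${\subseteq}\mathsf{Exp}$ | $[\mathsf y\subseteq\mathsf x,\ \neg\alpha(\mathsf y/\mathsf z)]\cdots\bot\Rightarrow\alpha(\mathsf x/\mathsf z)$ | free variables of $\alpha$ among $\mathsf z$; the variables $\mathsf y$ distinct, not in $\mathsf x$, and not free in the side assumptions |
| ${\subseteq}\mathsf W_\exists$ | $\mathsf x\subseteq\mathsf y\Rightarrow\exists w(\mathsf xw\subseteq\mathsf yz)$ | $w$ not in $\mathsf{xy}z$ |
| ${\subseteq}\mathsf W_\forall$ | $\mathsf x\subseteq\mathsf y\Rightarrow\forall w(\mathsf xz\subseteq\mathsf yw)$ | $w$ not in $\mathsf{xy}z$ |
| $\forall{\subseteq}\mathsf{Sim}$ | $\forall\mathsf x\phi\Leftrightarrow\exists\mathsf x\forall\mathsf y(\mathsf{zy}\subseteq\mathsf{zx}\wedge\phi)$ | free variables of $\phi$ among $\mathsf{xz}$; $\mathsf x,\mathsf z$ disjoint; $\mathsf y$ fresh |
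| $\exists{\subseteq}\mathsf{Ext}$ | $\exists\mathsf x(\bigwedge_i\mathsf p_i\subseteq\mathsf q_i\wedge\alpha)\vee\phi\Rightarrow\exists\mathsf xuv(\bigwedge_i\mathsf p_iuv\subseteq\mathsf q_iuv\wedge(\alpha\leftrightarrow u=v)\wedge(\alpha\vee\phi))$ | $\mathsf p_i,\mathsf q_i$ drawn from $\mathsf x$; $\mathsf x$ not free in $\phi$; $u,v$ fresh |

We have regrouped Yang's rules and written out the variable conventions that her notation leaves implicit. The rule ${\subseteq}\mathsf{Cmp}$ is her generalization of a rule of Hannula [8].

The next theorem is the easy half of (1). Its verification is essentially that of [17], and we include it so that both halves are proved here.

**Theorem 3.2 (Soundness).** *If $\Gamma\vdash\phi$, then $\Gamma\models\phi$.*

*Proof.* We argue by induction on derivations. Let $X$ be a team of $M$ that satisfies the undischarged assumptions, and fix distinct $a,b\in M$.

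The rules ${=}\mathsf I$, $\wedge\mathsf I$, $\wedge\mathsf E$, $\forall\mathsf E$, $\forall\mathsf{Exc}$, $\forall_\wedge\mathsf{Ext}$, ${\subseteq}\mathsf{Exc}$, ${\subseteq}\mathsf{Ctr}$ and ${\subseteq}\mathsf{Trs}$ are immediate from Definition 2.1. For $\neg\mathsf E$ and $\vee\mathsf I$, use the empty team. For ${=}\mathsf{Sub}$ and $\exists\mathsf I$, use substitution. For $\exists\mathsf E$, $\forall\mathsf I$ and $\forall\mathsf E_0$, use locality. For $\neg\mathsf I$ and $\mathsf{RAA}$, apply the induction hypothesis to the singleton subteams of $X$.

$\vee\mathsf E$: Split $X$ into teams satisfying $\phi_0$ and $\phi_1$. Both satisfy the first-order side assumptions, so both satisfy $\chi$. By union closure, so does $X$.

$\forall\mathsf{Sub}$: By substitution and locality, $X(M/y)$ satisfies $\phi(y/x)$ and the side assumptions. It therefore satisfies $\psi$.

${\subseteq}\mathsf{Cmp}$: If $R$ is the relation defined by $\alpha(\mathsf z)$, the premises say that $X[\mathsf x]\subseteq X[\mathsf y]\subseteq R$.

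${\subseteq}\mathsf{Exp}$: Suppose that $s\in X$ falsifies $\alpha(\mathsf x/\mathsf z)$. Give $\mathsf y$ the constant value $s(\mathsf x)$ throughout $X$. The resulting nonempty team satisfies all assumptions of the subderivation of $\bot$, which is impossible.

${\subseteq}\mathsf W_\exists$: For each $s\in X$, choose $s'\in X$ with $s'(\mathsf y)=s(\mathsf x)$, and let $F(s)=\{s'(z)\}$. Then $X(F/w)$ satisfies $\mathsf xw\subseteq\mathsf yz$.

${\subseteq}\mathsf W_\forall$: We have $X(M/w)[\mathsf yw]=X[\mathsf y]\times M\supseteq X[\mathsf xz]$.

$\forall{\subseteq}\mathsf{Sim}$: For an $\mathsf x$-variant $Y$ of $X$, the team $Y(M/\mathsf y)$ satisfies $\mathsf{zy}\subseteq\mathsf{zx}$ exactly when $Y[\mathsf{zx}]=X(M/\mathsf x)[\mathsf{zx}]$. By (2) and locality, both sides of the rule thus say that $X(M/\mathsf x)$ satisfies $\phi$.

$\forall_\vee\mathsf{Ext}$: Let $X=Y\cup Z$, where $Y$ satisfies $\forall x\phi$ and $Z$ satisfies $\psi$. Setting $yz$ to $aa$ on $Y$ and to $ab$ on $Z$ gives two teams whose union is a $yz$-variant of $X$ witnessing the right side.

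Conversely, let $W$ be any $yz$-variant witnessing the right side. Let $W_0$ and $W_1$ be its parts where $y=z$ and $y\neq z$, respectively. The disjunction can only split $W(M/x)$ into $W_0(M/x)$ and $W_1(M/x)$. So $W_0$ satisfies $\forall x\phi$ and, by locality, $W_1$ satisfies $\psi$. Hence $W$ satisfies the left side, and by locality so does $X$.

$\exists{\subseteq}\mathsf{Ext}$: Let $X=Y\cup Z$, where $Z$ satisfies $\phi$ and some $\mathsf x$-variant $Y'$ of $Y$ satisfies $\alpha$ and the atoms. Obtain $Z'$ from $Z$ by setting every variable in $\mathsf x$ to $a$. In each assignment of $Y'$ and $Z'$, set $uv$ to $aa$ if $\alpha$ holds and to $ab$ otherwise. Call the results $Y''$ and $Z''$.

Their union is an $\mathsf xuv$-variant of $X$ satisfying $\alpha\leftrightarrow u=v$ and $\alpha\vee\phi$. The extended atoms hold in $Y''$ because $uv$ is constant there. They hold in $Z''$ because each assignment gives their two sides the same value. By union closure, they hold in $Y''\cup Z''$. ∎

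Substituting a derivation for an assumption may violate a side condition, so the transitivity of $\vdash$ needs a short argument. So does the convention that models have at least two elements.

**Proposition 3.3.**

(i) *(Cut) If $\Theta\vdash\phi$, and $\Gamma\vdash\theta$ for all $\theta\in\Theta$, then $\Gamma\vdash\phi$.*

(ii) *If $\Delta\cup\{\alpha\}$ is first-order and $\Delta\models\alpha$, then $\Delta\vdash\alpha$.*

*Proof.* (i) Remove the finitely many assumptions $\theta\in\Theta$ from a derivation of $\phi$ one at a time. For each, derive $\theta$ from $\Gamma$, infer $\exists w\theta$ with $w$ fresh, and discharge the assumption $\theta$ by $\exists\mathsf E$.

(ii) Applying $\vee\mathsf I$ to the theorem $\neg\bot$ gives $\forall x\bot\vee\neg\bot$. The rule $\forall_\vee\mathsf{Ext}$ then yields

$$\tau:=\exists y\exists z\forall x\big((\bot\wedge y=z)\vee(\neg\bot\wedge y\ne z)\big).$$

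This sentence says that there are at least two elements. Applying $\Delta\models\alpha$ to singleton teams, we see that $\Delta\cup\{\tau\}$ entails $\alpha$ classically, over all nonempty structures. Table 1 contains the usual classical natural deduction rules, which derive every classical entailment by Gödel's completeness theorem (see [4]). Thus $\Delta,\tau\vdash\alpha$, and cut removes $\tau$. ∎

## 4 The completeness theorem

For a set $\Gamma$ of $\mathsf{Inc}$-formulas and a model $M$, define

$$\Gamma^*=\{\alpha\mid\alpha\text{ is first-order and }\Gamma\vdash\alpha\},\qquad X_\Gamma=\|\Gamma^*\|.$$

By Proposition 3.3, $\Gamma^*$ contains every first-order $\alpha$ such that $\Gamma^*\models\alpha$. In particular, it is nonempty and closed under conjunction, so Lemma 2.4 applies to it.

**Lemma 4.1 (Truth lemma).** *Let $M$ be sufficiently saturated. If $\Gamma\vdash\phi$, then $M\models_{X_\Gamma}\phi$.*

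*Proof.* We use induction on $\phi$, for all $\Gamma$ simultaneously. Assume $\Gamma\vdash\phi$, and write $X=X_\Gamma$.

**Case $\phi$ first-order.** Then $\phi\in\Gamma^*$, so every assignment in $X$ satisfies $\phi$.

**Case $\phi=\mathsf x\subseteq\mathsf y$.** By Lemma 2.4(i), it suffices to show that $X[\mathsf x]\subseteq\|\beta\|[\mathsf y]$ for each $\beta\in\Gamma^*$. In every model, the relation $\|\beta\|[\mathsf y]$ is defined by

$$\gamma(\mathsf z):=\exists\mathsf v(\beta\wedge\mathsf z=\mathsf y),$$

where $\mathsf z$ is fresh and $\mathsf v$ lists the variables that are free in $\beta$ or occur in $\mathsf y$. Rename the bound variables of $\gamma$ so that they avoid $\mathsf x$ and $\mathsf y$.

Then $\beta\models\gamma(\mathsf y/\mathsf z)$, so $\Gamma\vdash\gamma(\mathsf y/\mathsf z)$. The rule ${\subseteq}\mathsf{Cmp}$ gives $\Gamma\vdash\gamma(\mathsf x/\mathsf z)$. Hence every $s\in X$ satisfies $\gamma(\mathsf x/\mathsf z)$, that is, $s(\mathsf x)\in\|\beta\|[\mathsf y]$.

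**Case $\phi=\phi_0\wedge\phi_1$.** Apply $\wedge\mathsf E$ and the induction hypothesis.

**Case $\phi=\phi_0\vee\phi_1$.** For $i=0,1$, let $\Theta_i=\Gamma^*\cup\{\phi_i\}$. The team $X_{\Theta_i}$ satisfies $\phi_i$ by the induction hypothesis, and it is contained in $X$ because $\Gamma^*\subseteq\Theta_i^*$. It remains to show that these two teams cover $X$.

Suppose that $s\in X$ lies in neither, and choose $\beta_i\in\Theta_i^*$ false under $s$. Since $\Gamma^*$ is first-order, $\vee\mathsf I$ and $\vee\mathsf E$ give

$$\Gamma^*,\ \phi_0\vee\phi_1\vdash\beta_0\vee\beta_1.$$

By cut, $\beta_0\vee\beta_1\in\Gamma^*$. This contradicts $s\in X$.

**Case $\phi=Qx\psi$, with $Q\in\{\exists,\forall\}$.** Let $\Theta=(\exists x\Gamma^*)\cup\{\psi\}$ and $Y=X_\Theta$. The team $Y$ satisfies $\psi$ by the induction hypothesis. By Lemma 2.4(ii),

$$Y\subseteq\|\exists x\Gamma^*\|=X(M/x). \tag{3}$$

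Let $\beta\in\Theta^*$. Since $x$ is not free in $\exists x\Gamma^*$, we have

$$\exists x\Gamma^*,\ Qx\psi\vdash Qx\beta.$$

For $Q=\forall$ this is $\forall\mathsf{Sub}$ with $y=x$, and for $Q=\exists$ it follows from $\exists\mathsf I$ and $\exists\mathsf E$. All the premises are derivable from $\Gamma$, so $Qx\beta\in\Gamma^*$ by cut. Therefore

$$X\subseteq\|Qx\Theta^*\|. \tag{4}$$

If $Q=\forall$, then (4) says that $X(M/x)\subseteq Y$. With (3) this gives $X(M/x)=Y$, so $X$ satisfies $\forall x\psi$.

If $Q=\exists$, then by Lemma 2.4(ii), (4) says that $X\subseteq Y(M/x)$. With (3) this gives $X(M/x)=Y(M/x)$, so $X$ satisfies $\exists x\psi$ by (2). ∎

**Theorem 4.2 (Completeness; Yang [17]).** *For every set $\Gamma$ of $\mathsf{Inc}$-formulas and every first-order formula $\alpha$,*

$$\Gamma\models\alpha\iff\Gamma\vdash\alpha.$$

*Proof.* Theorem 3.2 gives the direction from right to left. For the converse, suppose that $\Gamma\nvdash\alpha$. Then $\Gamma^*\not\models\alpha$, so in some model $M$ an assignment $s$ satisfies $\Gamma^*$ and falsifies $\alpha$. By Lemma 2.3, we may take $M$ to be sufficiently saturated. The team $X_\Gamma$ satisfies $\Gamma$ by Lemma 4.1. It contains $s$, so it does not satisfy $\alpha$. Hence $\Gamma\not\models\alpha$. ∎

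## 5 Applications

We close with some by-products of the proof. Yang describes the rules $\forall_\vee\mathsf{Ext}$ and $\exists{\subseteq}\mathsf{Ext}$ as somewhat ad hoc and leaves their simplification open [17, Section 5]. For first-order conclusions, these two rules and the other ten in Table 2 can all be replaced by a single first-order axiom.

**Corollary 5.1.** *The rules of Table 1, together with the axiom $\exists y\exists z\,y\neq z$, are sound and complete for first-order consequences in $\mathsf{Inc}$. If one-element models are admitted, the same holds for Table 1 alone.*

*Proof.* The completeness proof uses Table 2 only once, to derive $\tau$ in Proposition 3.3(ii), and the axiom can take the place of $\tau$. If one-element models are admitted, that step is unnecessary. The soundness of Table 1 does not depend on the size of the model. ∎

Thus ${\subseteq}\mathsf{Cmp}$ is the only rule about inclusion atoms that is needed. The following example is derived in [17] with the help of ${\subseteq}\mathsf W_\exists$.

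**Example 5.2.** The sentence $\exists x\exists y(y\subseteq x\wedge y<x)$ proves that there are descending chains of every finite length. Put

$$\beta_0(x):=(x=x),\qquad\beta_{n+1}(x):=\exists u_n\big(u_n<x\wedge\beta_n(u_n)\big),$$

where the $u_n$ are distinct new variables. Assume $y\subseteq x$ and $y<x$. From $\beta_n(x)$ we obtain $\beta_n(y)$ by ${\subseteq}\mathsf{Cmp}$, and then $\beta_{n+1}(x)$ by $\wedge\mathsf I$ and $\exists\mathsf I$. So these assumptions yield every $\beta_n(x)$. By $\exists\mathsf I$ and $\exists\mathsf E$, the sentence yields every $\exists x\beta_n(x)$.

Finally, the proof identifies the largest team satisfying $\Gamma$. It also gives the compactness of $\mathsf{Inc}$, which is an input to the proof in [17]. Compactness for open formulas was proved in [13] for countably many variables and in [14] in general.

**Corollary 5.3.** *Let $\Gamma$ be a set of $\mathsf{Inc}$-formulas.*

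(i) *In a sufficiently saturated model, $X_\Gamma$ is the largest team satisfying $\Gamma$.*

(ii) *If every finite subset of $\Gamma$ is satisfied by a nonempty team in some model, then so is $\Gamma$.*

*Proof.* (i) The team $X_\Gamma$ satisfies $\Gamma$ by Lemma 4.1. By soundness, every team satisfying $\Gamma$ satisfies $\Gamma^*$, and is therefore contained in $X_\Gamma$.

(ii) Derivations are finite, so soundness gives $\Gamma\nvdash\bot$. By Theorem 4.2, $\Gamma\not\models\bot$. ∎
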